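\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcounter{thm}
\newenvironment{theorem}
{\par\medskip\refstepcounter{thm}\textsc{Theorem \arabic{thm}.}\it}{\par\medskip}
\newcounter{lem}
\newenvironment{lemma}
{\par\medskip\refstepcounter{lem}\textsc{Lemma \arabic{lem}.}\it}{\par\medskip}
\newenvironment{corollary}{\par\medskip\textsc{Corollary.}\it}{\par\medskip}
\newenvironment{defin}{\par\medskip\textsc{Definition.}}{\par\medskip}
\newenvironment{remark}{\par\medskip\textsc{Remark.}}{\par\medskip}
\newenvironment{proof}{\par\textsc{Proof.}}{$\Box$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{Motion in monotone fields without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

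\maketitle

\begin{abstract}\noindent
A discontinuous velocity field assigns a compact set of velocities to each point. Bressan, Cellina, and Colombo proved in 1989 that if the field is contained in the subdifferential of a convex function, then every point is the start of a trajectory which uses only these velocities and needs no convex combinations of them. We decide whether monotonicity of the field is enough for this conclusion. It is enough in dimensions up to four, and it is not enough in any higher dimension. The proof adapts Bogaevsky's treatment of discontinuous gradient equations by one-sided estimates and dilations. For non-gradient fields the dilations reveal small helices, and five dimensions is exactly the room they need to destroy existence.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{cp}
\dot x(t)\in F(x(t)),\qquad x(0)=a\in\R^n,
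\end{equation}
where the field $F$ is upper semicontinuous and its values are non-empty compact sets. The general theory of such equations can be found in the book \cite{Fil}.

If the values are convex, a solution always exists. Otherwise it may not. On the line, let $F(x)=\{-\sign x\}$ for $x\ne0$ and $F(0)=\{-1,1\}$. A particle at the origin is pushed back from both sides and is not allowed to rest. The trouble is that the velocities collide, and it disappears when the sign of $F$ is changed. In any dimension collisions are ruled out by \emph{monotonicity}:
\begin{equation}\label{mon}
(p-q)\cdot(x-y)\ge0\qquad\mbox{for all } p\in F(x),\ q\in F(y).
\end{equation}

Bressan, Cellina, and Colombo \cite{BCC} solved (\ref{cp}) for cyclically monotone fields, that is, for those contained in the subdifferential of a convex function. Their proof needs the potential. For a general monotone field a solution exists for almost every $a$; this circle of ideas is due to Cellina \cite{C95}. Later existence theorems impose other hypotheses, on the behavior of the velocities at the discontinuities \cite{KRT} or on their separate coordinates \cite{FDB}.

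Does (\ref{mon}) alone give a solution for \emph{every} initial point? This is the natural question left by \cite{BCC}; see the survey \cite{C05} for the background. On the line all monotone fields are cyclically monotone, but I know of no earlier answer for any $n\ge2$. The answer turns out to depend on the dimension.

1) If $n\le4$, the problem (\ref{cp}) has a solution for every monotone field and every initial point.

2) If $n\ge5$, there are a monotone field and an initial point for which (\ref{cp}) has no solution on any time interval.

The approach comes from Bogaevsky's paper \cite{Bog} on particles inside the shocks of the Burgers equation. There time runs the opposite way and the field is a gradient. A one-sided inequality makes the trajectories stable under limits of the field. The velocity on a shock is selected by a minimum principle, and it is identified by dilating the trajectory together with the field. In this language our question is whether each point can be reached by a particle which never slides along a shock with an averaged velocity. We apply the dilations to a sequence of such particles and use the minimum principle at every scale.

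Suppose that the particles converge to one which moves and does slide. We show that at some small scale they run along helices. The axis of a helix takes one dimension and its rotation takes two more. The inside of the helix has to be covered by a shock, whose normal is a fourth direction. Finally, the helices have to approach the limit curve from a fifth one. In $\R^5$ all this can be arranged, and the counterexample is built from such helices.

\section{Existence of solutions}

\begin{defin}
A \emph{monotone field} on $\R^n$ is a set-valued map $F$ with non-empty values which is locally bounded, has a closed graph, and satisfies (\ref{mon}). A \emph{solution} is a locally Lipschitz curve with $\dot x\in F(x)$ almost everywhere. A \emph{relaxed solution} is one with $\dot x\in\conv F(x)$ almost everywhere.
\end{defin}

Local boundedness together with a closed graph is the same as upper semicontinuity with compact values. If $F$ is a monotone field then so is $\conv F$.

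\begin{theorem}\label{pos}
Let $F$ be a monotone field on $\R^n$ and $n\le4$. For any $a\in\R^n$ there are $T>0$ and a solution $x:[0,T]\to\R^n$ with $x(0)=a$.
\end{theorem}

Theorem~\ref{pos} is proved in Section~\ref{spos}. The solution is obtained as a limit of solutions starting at typical points near $a$.

\section{A field without solutions}

\begin{theorem}\label{neg}
For any $n\ge5$ there is a monotone field on $\R^n$ such that no solution $x:[0,T]\to\R^n$, $T>0$, satisfies $x(0)=0$.
\end{theorem}

The proof occupies Sections~\ref{sneg} and \ref{comp}. Its mechanism is seen in the self-map of $[0,1]$ which halves every positive number and sends $0$ to $1$. This map has no infinite backward orbit. An orbit that has jumped to $1$ never jumps again, while an orbit with no jumps in its remote past has to stay at $0$ there, which is forbidden.

We imitate one step of this map by a cycle of motions in $\R^4$. The positive numbers correspond to small circles along which a particle can rotate. The circles converge to a point from which the particle is expelled. Infinitely many cycles are then placed at times accumulating to $0$ and are shrunk so fast that the field becomes monotone. The fifth coordinate serves as a clock.

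\section{Monotone fields}

For $p\in\R^n$ put
$$
H(p)=\{v\in\R^n:\ (v-p)\cdot p=0\}.
$$
This is a hyperplane if $p\ne0$ and the whole space if $p=0$. In both cases $p$ is its shortest vector. The facts collected in the next theorem are known in substance. The second and third belong to the theory of monotone operators \cite{Bre} and correspond to the uniqueness theorem and the minimum principle of \cite{Bog}. For the fourth compare \cite{C95}.

\begin{theorem}\label{std}
Let $F$ be a monotone field, bounded by $M>0$ on the closed ball of radius $2r$ around $a$, and let $T=r/M$.

\smallskip
{\bf Existence:} Any point at distance at most $r$ from $a$ is the start of a relaxed solution on $[0,T]$.

\smallskip
{\bf Expansion:} The distance between two relaxed solutions does not decrease with time. In particular, $|x(t+h)-x(t)|$ and $|\dot x(t)|$ are non-decreasing in $t$ where they are defined.

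\smallskip
{\bf Minimal velocity:} A relaxed solution satisfies $\conv F(x(t))\subset H(\dot x(t))$ for almost all $t$.

\smallskip
{\bf Typical points:} Almost any point at distance at most $r$ from $a$ is the start of a solution on $[0,T]$.

\smallskip
{\bf Continuity:} Let the monotone fields $F_j$ be uniformly bounded on bounded sets, and let solutions $y_j$ for $F_j$ converge locally uniformly to $y$. Along a subsequence the graphs of $F_j$ converge to the graph of a monotone field $F_\infty$,
$$
\dist\bigl(\dot y_j(t),F_\infty(y(t))\bigr)\to0\quad\mbox{for almost all }t,
$$
and $y$ is a relaxed solution for $F_\infty$.
\end{theorem}

\begin{proof}
Existence is the theorem for convex values \cite[\S7]{Fil}. Expansion follows by differentiating the squared distance and using (\ref{mon}).

Let $t$ be a Lebesgue point of $\dot x$, $p=\dot x(t)$, and $v\in\conv F(x(t))$. Divide the inequality $(\dot x(s)-v)\cdot(x(s)-x(t))\ge0$ by $|s-t|$ and average it over a short interval on either side of $t$. In the limit we get $\pm(p-v)\cdot p\ge0$, which is the third statement.

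A monotone map on $\R^n$ is single-valued outside a null set $N$ \cite{Zar}. Let $x$ run over the relaxed solutions from the first statement. By expansion, the map $(t,x(t))\mapsto(t,x(0))$ is well defined and Lipschitz. Hence the part of its domain lying in $[0,T]\times N$ has a null image. By Fubini's theorem, for almost every initial point we have $x(t)\notin N$ at almost all times, and then $x$ is a solution.

Any sequence of closed sets in $\R^{2n}$ has a subsequence converging in the sense of Kuratowski. The limit of our graphs is closed and monotone, and its values are non-empty and locally bounded because of the uniform bounds. For almost all $t$ it contains every cluster point of $(y_j(t),\dot y_j(t))$, which gives the displayed formula. Since $\dot y_j\to\dot y$ weakly, Fatou's lemma yields $\dot y\cdot e\le\max_{v\in F_\infty(y)}v\cdot e$ almost everywhere for each $e\in\R^n$. Thus $\dot y\in\conv F_\infty(y)$.
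\end{proof}

\section{Limits of solutions}

A point $p$ of a compact convex set $Q\subset\R^n$ lies in the relative interior of exactly one face $\Phi$ of $Q$, which we call the \emph{face of $p$}. Recall that $\Phi=Q\cap\aff\Phi$, and that a probability measure on $Q$ with barycenter in $\Phi$ is concentrated on $\Phi$.

\begin{theorem}\label{lim}
Let $F$ be a monotone field on $\R^n$, and let solutions $x_k$ converge uniformly on $[0,T]$ to a curve $x$. For almost every $t$ such that $p=\dot x(t)\notin F(x(t))$, the face $\Phi$ of $p$ in $\conv F(x(t))$ has the following properties.

\smallskip
{\bf Upper bound:} If $p\ne0$ then $\dim\Phi\le n-2$.

\smallskip
{\bf Lower bound:} $\dim\Phi\ge3$.
\end{theorem}

This theorem is proved in Section~\ref{slim}.

\begin{corollary}
If $n\le4$ and the limit $x$ is not constant, then some solution starts at $x(0)$.
\end{corollary}

\begin{proof}
The two bounds are incompatible, so $\dot x\in F(x)\cup\{0\}$ almost everywhere. The speed of $x$ does not decrease. Therefore $x$ rests until some time $t_0<T$ and has non-zero velocity afterwards. The curve $x(t_0+\cdot)$ is the required solution.
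\end{proof}

\section{Proof of Theorem~\ref{pos}}\label{spos}

Let $a=0$ and $Q=\conv F(0)$. If $0\in F(0)$, the constant curve is a solution, so assume that $0\notin F(0)$. By Theorem~\ref{std} there are solutions on a fixed segment whose initial points tend to $0$. A subsequence of them converges uniformly. If the limit is not constant, the Corollary finishes the proof.

Suppose that it is constant. Then $0\in Q$, and by Theorem~\ref{lim} the face of $0$ has dimension at least $3\ge n-1$. So $Q$ contains a ball of some radius $\rho>0$ around $0$ in a hyperplane. We use this ball to choose better initial points.

Let $x'$ denote the orthogonal projection of $x$ to the hyperplane. By (\ref{mon}), every solution satisfies
\begin{equation}\label{rad}
\dot x\cdot x\ \ge\ h(x):=\max_{q\in Q}q\cdot x\ \ge\ \rho|x'|.
\end{equation}
A unit vector $e$ with $h(e)=0$ has to be one of the two normals to the hyperplane; call such a normal \emph{flat}. On the cone
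$$
\mathcal K=\{x\ne0:\ x\cdot e\le|x'|\mbox{ for each flat }e\}
$$
we have $h(x)\ge c|x|$ with some $c>0$, by compactness. The cone has interior points arbitrarily near $0$.

If $e$ is flat, upper semicontinuity gives $\dot x\cdot e\le\rho/4$ near the origin. Where in addition $|x'|<x\cdot e<2|x'|$, the inequality (\ref{rad}) implies
$$
\frac{d}{dt}|x'|=\frac{\dot x\cdot x-(\dot x\cdot e)(x\cdot e)}{|x'|}\ge\frac\rho2,
$$
so that $x\cdot e-|x'|$ decreases. Moreover, $|x|$ never decreases. Consequently, a solution cannot leave $\mathcal K$ while it is near the origin, and by (\ref{rad}) it satisfies $|x(t)|\ge ct$ on a fixed short segment. Taking typical initial points in $\mathcal K$ which tend to $0$, we obtain a non-constant limit, and the Corollary applies.

\section{Proof of Theorem~\ref{lim}}\label{slim}

We begin with the upper bound. Let $E$ be the set of times where $\dot x\notin F(x)$. Since $\dot x=0$ almost everywhere on the set $\{t:x(t)=x(0)\}$, it suffices to work on a closed segment $I$ where $x(t)\ne x(0)$. Consider the Lipschitz functions
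$$
\delta_k(t)=\dist\bigl(x(t),x_k([0,T])\bigr),\qquad t\in I.
$$
They tend to $0$ uniformly. Let $x_k(s)$ be a point nearest to $x(t)$. For large $k$ we have $s>0$ whatever $t\in I$ is.

If $\delta_k(t)=0$, expansion shows that $x(t-h)=x_k(s-h)$ for small $h>0$. Then $t$ is not a density point of $E$. Thus $\delta_k>0$ almost everywhere on $E\cap I$.

If $\delta_k(t)>0$, put $z_k=(x_k(s)-x(t))/\delta_k(t)$. Some $v\in F(x_k(s))$ has $v\cdot z_k\le0$, for otherwise $x_k$ would be closer to $x(t)$ just before the time $s$. By (\ref{mon}),
\begin{equation}\label{nrm}
q\cdot z_k\le0\qquad\mbox{for all }q\in\conv F(x(t)).
\end{equation}
The function $|x_k(s)-x(\cdot)|$ touches $\delta_k$ from above at $t$, so $\dot\delta_k(t)=-\dot x(t)\cdot z_k\ge0$ for almost all such $t$. Hence $\delta_k$ is non-decreasing and $\dot\delta_k\to0$ in $L^1(I)$. Along a subsequence the convergence holds almost everywhere.

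For almost every $t\in E\cap I$, a cluster point $z$ of the unit vectors $z_k$ therefore satisfies (\ref{nrm}) and $p\cdot z=0$. It follows that $\Phi\subset z^\perp$. Also $\Phi\subset H(p)$ by Theorem~\ref{std}. If $p\ne0$, these two hyperplanes are orthogonal, and the upper bound is proved.

\medskip

For the lower bound fix $t_*\in(0,T)$ such that $p=\dot x(t_*)$ exists and belongs to $Q\setminus P$, where
$$
P=F(x(t_*)),\qquad Q=\conv P.
$$
Let $M$ bound the speeds of all $x_k$. A \emph{dilated sequence} is a sequence of curves
$$
y_j(t)=\frac{x_{k_j}(t_j+r_jt)-x_{k_j}(t_j)}{r_j},\qquad k_j\to\infty,\quad t_j\to t_*,\quad r_j\to+0.
$$
They are solutions for the fields $F_j(y)=F(x_{k_j}(t_j)+r_jy)$. By Theorem~\ref{std}, a subsequence converges on $\R$ to a relaxed solution for a monotone field $F_\infty$. All values of $F_\infty$ are contained in $P$.

\begin{lemma}\label{helix}
Some dilated sequence converges to a curve $Y$ such that $|Y(s+h)-Y(s)|$ does not depend on $s$, $\dot Y\in\Phi$ almost everywhere, $Y(1)\notin P$, and $\dot Y$ is not constant.
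\end{lemma}

\begin{proof}
Let $Z$ be an affine subspace and $q\in Z$. Call the pair $(q,Z)$ \emph{attained} if a dilated sequence converges to $t\mapsto tq$ and $\dist(\dot y_j,Z)\to0$ in $L^1_{\rm loc}$.

The pair $(p,\aff\Phi)$ is attained. To see this, take $t_j=t_*$ and $\sup|x_{k_j}-x|=o(r_j)$. Then $y_j\to tp$. Any limit of the distributions of $\dot y_j$ on a segment is a probability measure on $Q$ with barycenter $p$, so it is concentrated on $\Phi$.

If $(q,Z)$ is attained then so is $(q,Z\cap H(q))$. Indeed, the minimal velocity property of $F_\infty$ gives $F_\infty(tq)\subset H(q)$ for almost all $t$. Hence $\dist(\dot y_j,H(q))\to0$ along a subsequence. The distance to $Z\cap H(q)$ is at most a constant times the sum of the distances to $Z$ and to $H(q)$.

Among the attained pairs with $q\notin P$ and $Z\subset\aff\Phi$ choose one, $(q,Z)$, with the least $\dim Z$. If $(q',Z)$ is attained and $q'\notin P$, minimality forces $Z\subset H(q')$, so $q'$ is the shortest vector of $Z$. This applies to $q$ too, and therefore
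\begin{equation}\label{uni}
(q',Z)\mbox{ attained},\quad q'\notin P\quad\Longrightarrow\quad q'=q.
\end{equation}

Let $y_j$ be a sequence attaining $(q,Z)$. We dilate it once more, at a suitable time and scale. On $[-1,2]$ consider the functions
$$
d_j(t)=\dist(\dot y_j(t),Z),\qquad
m_j(t)=\int_0^1h^{-5/2}\,\partial_t|y_j(t+h)-y_j(t)|^2\,dh.
$$
The last integrand is non-negative by expansion. Integrating first in $t$, we get $\|m_j\|_{L^1}\le2M^2$. Besides, $\|d_j\|_{L^1}\to0$. The Hardy--Littlewood maximal inequality now provides times $\tau_j\in[0,1]$ with $\dot y_j(\tau_j)\in F_j(y_j(\tau_j))$ and
\begin{equation}\label{max}
\sup_{0<h\le1}\frac1h\int_{\tau_j-h}^{\tau_j+h}d_j\to0,\qquad
\sup_{0<h\le1}\frac1h\int_{\tau_j-h}^{\tau_j+h}m_j\le C,
\end{equation}
where $C$ is independent of $j$.

Put $\eta=\dist(q,P)/2$. For large $j$ the quantity
$$
|y_j(\tau_j+h)-y_j(\tau_j)-hq|/h
$$
exceeds $\eta$ when $h$ is small and is less than $\eta$ when $h=1$. So it equals $\eta$ at some $h=h_j$, and $h_j\to0$ because $y_j\to tq$. The curves
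$$
Y_j(s)=\bigl(y_j(\tau_j+h_js)-y_j(\tau_j)\bigr)/h_j
$$
form a dilated sequence. Passing to a subsequence, let $Y$ be its limit. Then $|Y(1)-q|=\eta$, whence $Y(1)\notin P$ and $Y(1)\ne q$. By (\ref{max}), $\dist(\dot Y_j,Z)\to0$ in $L^1_{\rm loc}$. Thus $\dot Y\in Q\cap Z\subset\Phi$, and (\ref{uni}) shows that $\dot Y$ is not constant.

Finally, for fixed $S>0$ and large $j$ the second estimate in (\ref{max}) gives
\begin{multline*}
\int_0^S\Bigl(|Y_j(S+h)-Y_j(S)|^2-|Y_j(-S+h)-Y_j(-S)|^2\Bigr)dh\\
\le h_j^{-3}\,(Sh_j)^{5/2}\,CSh_j\to0.
\end{multline*}
Since $|Y(s+h)-Y(s)|$ is continuous and non-decreasing in $s$, it is independent of $s$.
\end{proof}

It remains to count the dimensions around $Y$. This curve is a screw line in the sense of \cite{NS}. Namely, let $V$ be its linear span; it is also its affine hull since $Y(0)=0$. The shifts $Y(s)\mapsto Y(s+h)$ preserve distances and extend uniquely to isometries of $V$. These form a continuous one-parameter group, so
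$$
\dot Y=L(Y),\qquad L(y)=\Omega y+b,
$$
with $b\in V$ and a skew-symmetric operator $\Omega$ on $V$. We extend $\Omega$ by zero to $V^\perp$. As $\dot Y$ is not constant, $\Omega$ has rank at least $2$. Let $K=\conv Y(\R)$. Then $L(K)\subset\Phi\cap V$ and $\dim L(K)\ge2$.

The rigid motion spreads from the curve to its convex hull, as it does for limit sets of contraction semigroups \cite{DS}. More precisely, for the limit field $F_\infty$ of our sequence,
\begin{equation}\label{hull}
(v-L(y))\cdot(y-c)\ge0\qquad\mbox{for } y\in\R^n,\ v\in F_\infty(y),\ c\in K.
\end{equation}
For $c=Y(s)$ this is monotonicity, because $(L(y)-L(c))\cdot(y-c)=0$. The general case follows since (\ref{hull}) is affine in $c$.

The vector $Y(1)=L(\int_0^1Y)$ lies in $L(K)\setminus P$. Hence there is a point $c_0$ in the relative interior of $K$ with $v_0=L(c_0)\notin P$. Setting $y=c_0$ in (\ref{hull}) and varying $c$, we get $F_\infty(c_0)\subset v_0+V^\perp$. Setting $c=c_0$, $y=c_0+\eps e$, and letting $\eps\to+0$, we find for each $e$ a vector $v\in F_\infty(c_0)$ with $v\cdot e\ge v_0\cdot e$. Thus $v_0\in\conv F_\infty(c_0)$.

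But $v_0\notin P\supset F_\infty(c_0)$. So $v_0\in\Phi$ is a convex combination of points of $Q$ that lie outside $V$. Those with positive weights belong to the face $\Phi$, and $\dim\Phi\ge\dim L(K)+1\ge3$.

\section{Proof of Theorem~\ref{neg}}\label{sneg}

It is enough to treat $n=5$, since zero components can be added in further coordinates. Write the points of $\R^4$ as $\xi=(\zeta,w)$ with $\zeta=(z_1,z_2,u)$, and put
$$
U=\{\xi:\ u\ne0,\ w\ne0\},\qquad c_j=(4^{-j},0,0,2^{-j}),\quad j\in\mathbb Z.
$$
Our auxiliary fields are single-valued on $U$. For such a field $V$, let $\overline V$ be the set-valued field on $\R^4$ whose graph is the closure of the graph of $V$. A \emph{motion along} $V$ is a Lipschitz curve with $\dot\xi\in\overline V(\xi)$ almost everywhere. No convex hull is taken here.

\begin{lemma}\label{vortex}
There are a bounded field $B$ on $U$ with zero $w$-component and constants $C$ and $T_0\ge6$ with the following properties.

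\smallskip
{\bf One-sided bound:} $(B(\xi)-B(\xi'))\cdot(\xi-\xi')\ge-C|\xi-\xi'|^2$.

\smallskip
{\bf Dilations:} $|B(\alpha\xi)-B(\xi)|\le C|\log\alpha|$ for $\alpha>0$.

\smallskip
{\bf Expulsion:} Any motion along $B$ with $w=0$ has $|\zeta(T_0)|\ge T_0$.

\smallskip
{\bf Return:} Let $j\ge1$. All motions along $B$ which start sufficiently near $c_j$ are arbitrarily near $c_j$ at the time $T_0$.
\end{lemma}

The field $B$ is written down in Section~\ref{comp}. The \emph{cycle} number $k=1,2,\dots$ consists of seven successive motions, along the fields and for the durations listed below.
$$
\begin{array}{c|l|l}
\mbox{stage}&\mbox{field}&\mbox{duration}\\ \hline
1&B&T_0\\
2&(0,\ |\zeta|-2)&1\\
3&(0,\ \sign w)&2\\
4&(0,\ 4-|\zeta|)&1\\
5&\chi(w)\,(c_{-2}-\xi)&N_k\\
6&(-2\zeta,\ -w)&m\log2\\
7&-\psi(|\xi|)\,\Pi(\xi)&\log R
\end{array}
$$
Here $\chi$ and $\psi$ are Lipschitz functions with values in $[0,1]$. The function $\chi$ vanishes for $w\le2$ and equals $1$ for $w\ge3$. The function $\psi$ vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$. The map $\Pi$ is the nearest point projection onto the ball $|\xi|\le R$. The numbers $m$, $R$, and $N_k$ are chosen below.

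Let a motion start in the unit ball. Stage 1 preserves $w$. In stage 3 the velocity $\dot w$ is never zero, so $w$ changes by exactly $-2$ or $+2$. Hence stages 2--4 preserve $\zeta$ and either preserve $w$ or increase it by $4$. In the latter case we say that the motion \emph{jumps}. It has to jump if $w+|\zeta|>2$ after stage 1, and it cannot jump if $w+|\zeta|<2$. Without a jump, stage 5 does nothing. After a jump we have $w\ge3$, and stage 5 multiplies the distance to $c_{-2}$ by $e^{-N_k}$. Stage 6 is the linear map $(\zeta,w)\mapsto(4^{-m}\zeta,2^{-m}w)$, which sends $c_j$ to $c_{j+m}$.

During stages 1--6 all these motions stay in a ball $|\xi|\le R_0$ with $R_0$ independent of $m$ and $N_k$. Fix an integer $m\ge3$ with $2^{-m}R_0\le1/2$ and put $R=R_0+3$. Then stage 7 does not move them at all. Its purpose is to send the whole ball $|\xi|\le R$ into the unit ball.

Now multiply the first six fields by a non-negative Lipschitz function which equals $1$ for $|\xi|\le R_0+1$ and vanishes for $|\xi|\ge R_0+2$. This does not affect the motions starting in the unit ball.

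\begin{lemma}\label{past}
The numbers $N_k>0$ can be chosen so that, whatever $k_0$ is, no motion inside the ball $|\xi|\le R$ passes successively through all the cycles $\dots,k_0+2,k_0+1,k_0$.
\end{lemma}

\begin{proof}
By the return property, a motion which starts a cycle near enough to $c_j$, $j\ge1$, does not jump and ends the cycle arbitrarily near $c_{j+m}$. This statement does not involve the duration of stage 5. Iterating it, we get for each $k$ a neighborhood of $c_{m-2}$ from which no jump occurs during the next $k$ cycles. Choose $N_k$ so large that any motion which starts the cycle $k$ in the unit ball and jumps in it ends the cycle in this neighborhood.

Suppose that a motion as in the statement exists. Thanks to stage 7, it starts every cycle in the unit ball. By the choice of $N_k$ it jumps at most once. So there is $k_1\ge k_0$ such that it does not jump in any cycle with $k\ge k_1$. Each of these cycles multiplies $w$ by $2^{-m}$, and $|w|\le1$ at the start of each. Therefore $w=0$ at the start of the cycle $k_1$. By the expulsion property the motion jumps in this cycle, a contradiction.
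\end{proof}

We now assemble the cycles into one monotone field. For some constant $C$, each of the seven fields $V$ satisfies on $U$
\begin{equation}\label{adm}
\begin{gathered}
|V|\le C,\qquad |V(\alpha\xi)-V(\xi)|\le C|\log\alpha|,\\
V+C\Pi\mbox{ is monotone},\qquad V(\xi)\cdot\xi\le0\mbox{ for }|\xi|\ge R.
\end{gathered}
\end{equation}
Only the monotonicity needs a comment. The one-sided bound of Lemma~\ref{vortex} also holds for $(0,\sign w)$ and for Lipschitz fields, and it survives multiplication of a bounded field by a bounded non-negative Lipschitz function. So $V+C\Pi$ is monotone in the ball $|\xi|\le R$. It is continuous near the boundary sphere, and outside it is a non-negative multiple of the monotone map $\Pi$. Dividing a segment into its parts inside and outside the ball gives monotonicity everywhere.

Assign the time interval $[2^{-k},2^{1-k}]$ to the cycle $k$ and divide it into seven equal parts, one for each stage. Let $V_t$ be the field of the stage containing $t$. Take a smooth function $\beta$ on $(0,1]$ which vanishes at the ends of the parts, is positive inside them, and whose integral over each part is the duration of the stage.

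Next we choose the scale. For $i\ge2$ let $M_i$ bound $1+(C+1)\beta+|\dot\beta|$ on $[1/i,1]$. Put
$$
\nu(t)=\sum_{i\ge2}a_i\,(t-1/i)_+^3\,e^{M_it},\qquad\lambda=\nu^2,
$$
with $a_i>0$ so small that the $i$-th term has $C^2[0,1]$-norm at most $2^{-i}/M_i$. Then $\nu\in C^2[0,1]$, $\nu(0)=0$, and for $t>0$
\begin{equation}\label{scale}
\lambda>0,\qquad\dot\lambda-\lambda\ge C\beta\lambda,\qquad\nu\,(\beta+|\dot\beta|)\le1.
\end{equation}
For $y\in U$ define $G(0,y)=y$ and
$$
G(t,y)=y+(\dot\lambda-\lambda)\,\Pi(y/\lambda)+\lambda\beta\,V_t(y/\lambda),\qquad 0<t\le1.
$$
By (\ref{adm}) and (\ref{scale}), the map $y\mapsto G(t,y)-y$ is bounded and monotone. The function $G$ is continuous in $t$ on $[0,1]$. The dilation estimate, which holds for $\Pi$ as well, shows that inside each stage
$$
|\partial_tG|\le\mathrm{const}\cdot\Bigl(|\ddot\lambda|+\dot\lambda+\dot\lambda^2/\lambda+\dot\lambda\beta+\lambda|\dot\beta|\Bigr).
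$$
The right side is bounded on $(0,1]$ in view of (\ref{scale}), since $\dot\lambda=2\nu\dot\nu$ and $\dot\lambda^2/\lambda=4\dot\nu^2$. So $G$ is Lipschitz in $t$ with a constant $\Lambda>0$ independent of $y$.

Put $A=\Lambda^2$. Let $\tau(s)=A^{-1}\log(1+As)$ as long as this value is in $[0,1]$, and extend $\tau$ by the constants $0$ and $1$ to a $1$-Lipschitz function on $\R$. Define
$$
f(s,y)=\bigl(1+As,\ G(\tau(s),y)\bigr),\qquad(s,y)\in\R\times U.
$$
For two points whose difference is $(\Delta s,\Delta y)$ we get
$$
\Delta f\cdot(\Delta s,\Delta y)\ge A|\Delta s|^2+|\Delta y|^2-\Lambda|\Delta s|\,|\Delta y|\ge0.
$$
As $f$ is bounded on bounded sets, the closure of its graph is the graph of a monotone field $F$ on $\R^5$.

Suppose that a solution $(s(t),y(t))$ for $F$ starts at the origin. Then $\dot s=1+As$, so $\tau(s(t))=t$ for $t\le1$. Wherever $|y|>R\lambda$, the last condition in (\ref{adm}) gives
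$$
\frac d{dt}\bigl(|y|-R\lambda\bigr)\le|y|-R\lambda.
$$
Since $y(0)=0$ and $\lambda(0)=0$, Gronwall's inequality shows that $|y|\le R\lambda$ throughout. Thus $\xi=y/\lambda$ stays in the ball $|\xi|\le R$, where $\Pi(\xi)=\xi$. The inclusion for $y$ becomes
$$
\dot\xi\in\beta(t)\,\overline{V_t}(\xi).
$$
After the change of time $d\sigma=\beta\,dt$ in each stage, $\xi$ is a motion through all the cycles with large numbers. This contradicts Lemma~\ref{past}.

\section{Computations for Lemma~\ref{vortex}}\label{comp}

We first build the field around a single circle. For $\zeta\in\R^3$ put $\rho=|\zeta|$, $e=(0,0,1)$, and $J\zeta=(-z_2,z_1,0)$. Let $g(\rho)=\min\{(\rho-1)_+,1\}$. Let $\varphi$ be a Lipschitz function with values in $[0,1]$ which equals $1$ for $\rho\le3/2$ and $0$ for $\rho\ge2$. For $u\ne0$ define
\begin{gather*}
W(\zeta)=J\zeta+|u|\,\zeta+u\,e+\tfrac12(\sign u)(1-\rho^2)_+\,e,\\
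B_0(\zeta)=g(\rho)\,\zeta/\rho+\kappa\,\varphi(\rho)\,W(\zeta),\qquad
B_1(\zeta)=\zeta/\max\{\rho,2\},
\end{gather*}
where $0<\kappa\le1$. Both fields are Lipschitz in each of the half-spaces $\pm u>0$, and both equal $\zeta/\rho$ for $\rho\ge2$. The field $B_0$ is discontinuous only on the open unit disk in the plane $u=0$. On the boundary circle of this disk it is the rotation $\kappa J\zeta$.

For small $\kappa$ the quadratic form $v\cdot DB_0\,v$ is non-negative almost everywhere. To check this, write $v_u=v\cdot e$ and $v_\rho=v\cdot\zeta/\rho$.

\begin{enumerate}
\item For $\rho<1$ the mixed terms coming from $|u|\zeta$ and from the last summand of $W$ cancel. The form equals $\kappa(|u|\,|v|^2+v_u^2)$.

\item For $1<\rho<3/2$ it is at least $v_\rho^2+\kappa\bigl(v_u^2-\frac32|v_u|\,|v_\rho|\bigr)\ge0$.

\item For $3/2<\rho<2$ the first summand of $B_0$ contributes at least $|v|^2/3$. We fix $\kappa$ so small that this outweighs the second one.

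\item For $\rho>2$ the field is the gradient of the convex function $|\zeta|$.
\end{enumerate}

The form of $B_1$ equals $|v|^2/2$ for $\rho<2$ and is non-negative for $\rho>2$.

Now we place scaled copies of the circle at the levels $w=2^{-j}$. For $w\ne0$ put
$$
\ell=\pi\log_2|w|,\qquad\theta=\tfrac12\sin^2\ell,\qquad\eps=w^2\,2^{-(\sin2\ell)/\pi}.
$$
Then $\theta=0$ and $\eps=4^{-j}$ at $w=2^{-j}$. For all $w\ne0$,
\begin{equation}\label{der}
w\eps'/\eps=8\theta,\qquad|w\theta'|\le C\sqrt\theta,\qquad\eps\le2w^2.
\end{equation}
Here and below $C$ denotes various constants. Define
$$
B(\zeta,w)=\bigl((1-\theta)B_0(\zeta/\eps)+\theta B_1(\zeta/\eps),\ 0\bigr),\qquad T_0=2\pi/\kappa.
$$

\textit{One-sided bound.} Where $|\zeta|>2\eps$ we have $B=(\zeta/|\zeta|,0)$, whose quadratic form is non-negative. Where $|\zeta|<2\eps$, the formulas (\ref{der}) give
$$
|\partial_wB|\le C\bigl(|\theta'|+|\eps'|/\eps\bigr)\le C\sqrt{\theta/\eps}.
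$$
So on a vector $(v,v_w)$ the quadratic form of $DB$ is at least
$$
\frac{\theta}{2\eps}|v|^2-C\sqrt{\frac\theta\eps}\,|v|\,|v_w|\ \ge\ -\frac{C^2}2\,v_w^2 .
$$
Away from the origin $B$ is locally Lipschitz, except for a jump across the hyperplane $u=0$. In the direction of increasing $u$ this jump is a non-negative multiple of $e$, so it can only improve the bound. Integration along the segment from $\xi'$ to $\xi$ proves the bound for almost all pairs. Continuity of $B$ on $U$ extends it to all pairs in $U$.

\smallskip
\textit{Dilations.} A dilation of $\xi$ preserves the sign of $u$ and moves $\zeta/\eps$ along a ray. By (\ref{der}), $\theta$ and $\log|\zeta/\eps|$ have bounded derivatives with respect to $\log\alpha$. It remains to note that $B_0$ and $B_1$ are bounded, Lipschitz along rays, and constant along them for $\rho\ge2$.

\smallskip
\textit{Expulsion.} The $\zeta$-components of all values of $\overline B$ lie in the compact set of the vectors
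$$
(1-\theta)B_0(\zeta)+\theta B_1(\zeta),\qquad 0\le\theta\le1/2,\quad\rho\le2,
$$
where both signs are allowed at $u=0$. None of these vectors is zero. If $\rho>1$ or $u\ne0$, its scalar product with $\zeta$ is positive. In the remaining case it equals
$$
(1-\theta)\kappa\,J\zeta\ \pm\ \tfrac12(1-\theta)\kappa\,(1-\rho^2)\,e\ +\ \tfrac12\theta\,\zeta .
$$
The three summands are mutually orthogonal, and the first two never vanish together.

A Lipschitz curve has zero velocity at almost all times when it is at the origin. Hence a motion with $w=0$ has $\zeta\ne0$ almost everywhere. At such points $\overline B=\{(\zeta/|\zeta|,0)\}$, so $d|\zeta|/dt=1$ and $|\zeta(T_0)|\ge T_0$.

\smallskip
\textit{Return.} On the circle $|\zeta|=4^{-j}$, $u=0$, $w=2^{-j}$ the only value of $\overline B$ is $(\kappa4^jJ\zeta,0)$. So there is a motion $\xi_*(t)$ along this circle which starts at $c_j$ and makes exactly $4^j$ turns in the time $T_0$. Near the circle, $B$ is a Lipschitz field plus $\sign u$ times a Lipschitz field vanishing on the circle. Consequently,
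$$
|v-\dot\xi_*(t)|\le C_j\,|\xi-\xi_*(t)|\qquad\mbox{for all }v\in\overline B(\xi)
$$
when $\xi$ is near $\xi_*(t)$. By Gronwall's inequality, any motion starting near enough to $c_j$ satisfies $|\xi(T_0)-c_j|\le e^{C_jT_0}|\xi(0)-c_j|$. This completes the proof of Lemma~\ref{vortex} and of Theorem~\ref{neg}.

\begin{thebibliography}{99}

\bibitem{Bog} I.\,A.~Bogaevsky. Matter evolution in Burgulence. arXiv:math-ph/0407073, 2004.

\bibitem{BCC} A.~Bressan, A.~Cellina, and G.~Colombo. Upper semicontinuous differential inclusions without convexity. \emph{Proc. Amer. Math. Soc.}, 106:771--775, 1989.

\bibitem{Bre} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{C95} A.~Cellina. On uniqueness almost everywhere for monotonic differential inclusions. \emph{Nonlinear Anal.}, 25:899--903, 1995.

\bibitem{C05} A.~Cellina. A view on differential inclusions. \emph{Rend. Semin. Mat. Univ. Politec. Torino}, 63:197--209, 2005.

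\bibitem{DS} C.\,M.~Dafermos and M.~Slemrod. Asymptotic behavior of nonlinear contraction semigroups. \emph{J. Funct. Anal.}, 13:97--106, 1973.

\bibitem{FDB} E.~Farkhi, T.~Donchev, and R.~Baier. Existence of solutions for nonconvex differential inclusions of monotone type. \emph{C. R. Acad. Bulgare Sci.}, 67, 2014.

\bibitem{Fil} A.\,F.~Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{KRT} M.\,I.~Krastanov, N.\,K.~Ribarska, and Ts.\,Y.~Tsachev. On the existence of solutions to differential inclusions with nonconvex right-hand sides. \emph{SIAM J. Optim.}, 18:733--751, 2007.

\bibitem{NS} J.~von Neumann and I.\,J.~Schoenberg. Fourier integrals and metric geometry. \emph{Trans. Amer. Math. Soc.}, 50:226--251, 1941.

\bibitem{Zar} E.\,H.~Zarantonello. Dense single-valuedness of monotone operators. \emph{Israel J. Math.}, 15:158--166, 1973.

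\end{thebibliography}

\end{document}
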